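# An Infinite Sequence of Solvable Random Tilings Containing the Octagonal Tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $h\ge3$ we define a random tiling with finitely many tiles, equal weights and an $h$-fold symmetric phase. The members $h=3$ and $h=4$ are the square-triangle tiling and the octagonal rectangle-triangle tiling. One Bethe Ansatz, with equations on the Dynkin diagram $A_{h-1}$, solves all members. Under the usual hypothesis that its dominant solution has no holes, we obtain the entropy in closed form along a line of symmetric phases, for all $h$ at once. For $h=4$ this is the formula of de Gier and Nienhuis. For $h\ge5$ the models and their entropies are new.

## 1 Introduction

A random tiling model gives equal weight to all ways of filling the plane with a fixed set of tiles. Such models describe quasicrystals that are stabilized by entropy [1], so one wants to know the entropy as a function of the phason strain. Three quasicrystalline cases have been solved. For the square-triangle tiling, Widom [2] found a Bethe Ansatz and Kalugin [3] solved its equations. De Gier and Nienhuis [4] solved Cockayne's octagonal tiling [5] and obtained its entropy throughout the four-fold symmetric phase. They later found the maximal entropy of a decagonal tiling [6].

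Nienhuis [7] showed that rectangles and isosceles triangles alone give no further quasicrystalline cases. He asked whether the solved models belong to an infinite solvable sequence, perhaps with more tiles. We construct such a sequence through the first two.

The tiles of its $h$-th member are decorated triangles inscribed in a regular $h$-gon. They are placed on a fixed background, which for $h=5$ is the Penrose tiling. We find a line of $h$-fold symmetric phases, with a parameter $0<\beta<\pi$. Its entropy per area of one $h$-gon is

$$
\boxed{\ \sigma(\nu,\beta)=2\nu^2\sum_{k=1}^{\infty}\frac{\sin^2k\beta}{k(k^2-\nu^2)},\qquad \nu=\frac12-\frac1h .\ }\tag{1}
$$

This is largest at $\beta=\pi/2$, where, with $\psi$ the digamma function, it equals

$$
\sigma_h=\psi\!\left(\tfrac12\right)-\tfrac12\,\psi\!\left(\tfrac14+\tfrac1{2h}\right)-\tfrac12\,\psi\!\left(\tfrac34-\tfrac1{2h}\right).\tag{2}
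$$

The entire entropy curve of [4] is the case $h=4$ of (1).

We build on several earlier ideas. The square-triangle tiling is a limit [8] of Baxter's three-colouring model [9]. Nienhuis [7] proposed a similar link between the octagonal tiling and four-colourings, whose $sl_4$ structure was studied in [10]. For $h=3$ our tiles are the puzzle pieces of [11], and the higher-dimensional hives of [12] suggested the generalization. The method of letting the root curves meet is Kalugin's.

Formula (1) is a Bethe Ansatz result in the same sense as its predecessors. The Bethe equations are derived exactly. The choice of their dominant solution is the customary no-hole hypothesis, stated as (H) in section 5, which we do not prove. The passage from periodic to quasiperiodic backgrounds is the standard Z-invariance argument. Earlier authors supported (H) numerically, and we give analytic support instead.

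Section 2 defines the tilings and section 3 their phason strain. The transfer matrix is diagonalized in section 4, and the Bethe equations are solved in section 5. The entropy follows in section 6.

## 2 The tilings and the transfer matrix

### 2.1 Tiles

Let $\mathbf e_j$, $j\in\mathbb Z_h$, be the basis of $\mathbb Z^h$, and let $\mathcal L$ be the sublattice of vectors with sum zero. For $i<j<i+h$, the *chord* $[i,j]$ is the vector $\mathbf e_j-\mathbf e_i$. Its reverse is $[j,i+h]$. Define projections to the plane by $P_r\mathbf e_j=e^{2\pi irj/h}$. Then $P_1$ draws the chords as the sides and diagonals of a regular $h$-gon.

A *background* is a tiling of the plane by translates of the triangles with sides $[i,j],[j,k],[k,i+h]$ and of their negatives. Adjacent triangles share a chord.

A *colouring* gives each oriented edge $[i,j]$ a set $I\subset\mathbb Z_h$ of $j-i$ colours, and gives the reversed edge the complement. In every triangle the sets on $[i,j],[j,k],[k,i+h]$ must partition $\mathbb Z_h$.

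The set $I$ splits its edge into two vectors of $\mathcal L$:

$$
\mathbf u=\mathbf 1_I-\mathbf 1_{\{i,\dots,j-1\}},\qquad \mathbf v=\mathbf 1_{\{i+1,\dots,j\}}-\mathbf 1_I,\qquad \mathbf u+\mathbf v=[i,j].\tag{3}
$$

Both sum to zero around a triangle. They are therefore the increments of two height functions $\mathbf U,\mathbf V$ on the vertices. On $\mathcal L$ we use the bilinear form

$$
\langle \mathbf x,\mathbf y\rangle=\sum_{s<t}x_sy_t,\qquad\text{so that}\qquad \langle\mathbf x,[i,j]\rangle=x_i+\dots+x_{j-1}.\tag{4}
$$

The second expression shows that the form is invariant under the rotation $j\to j+1$.

On every edge $\langle\mathbf u,\mathbf v\rangle=0$, because $\langle\mathbf u,[i,j]\rangle$ and $\langle\mathbf u,\mathbf u\rangle$ both equal $-|\mathbf u|^2/2$. Apply this to the three sides of a triangle, numbered counterclockwise. We can then define

$$
E=\langle\mathbf u_2,\mathbf v_1\rangle=-\langle\mathbf u_1,\mathbf v_2\rangle .\tag{5}
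$$

This is the integral over the triangle of the constant two-form $-\langle d\mathbf U\wedge d\mathbf V\rangle$, so it does not depend on which side comes first.

**A tile is a coloured triangle with $E=0$. The model consists of all colourings made of tiles, each with weight one.**

Two facts make the model solvable. First, $E\ge0$ for every coloured triangle (appendix A). Second, the sum of $E$ over a region depends only on its boundary. Consider a torus with positively oriented periods $\mathbf p=\mathbf U+\mathbf V$ and $\mathbf p'=\mathbf U'+\mathbf V'$, where capitals now denote total increments. Then

$$
\sum E=\langle\mathbf U',\mathbf V\rangle-\langle\mathbf U,\mathbf V'\rangle.\tag{6}
$$

The tilings are thus exactly the colourings for which this boundary term vanishes.

### 2.2 Backgrounds

We say that $[j,l]$ *crosses* $[i,k]$ if $i\le j\le k\le l\le i+h$. The parallelogram with these two sides is cut into four admissible triangles by joining its corners to the point $\mathbf e_k-\mathbf e_j$. Two of the triangles collapse if the chords share an end.

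Any two longest diagonals of the $h$-gon cross when suitably oriented. Hence every rhombus tiling with these edges is a background. The regular multigrid construction [13] gives one with $h$-fold symmetry, on whose lifted vertices $P_r$ is bounded for $r\ne\pm1$. We call it *symmetric*. It is a Penrose tiling for $h=5$ and an Ammann–Beenker tiling for $h=8$.

For $h=3$ the background is the triangular lattice. Five of the six colourings of a triangle have a side with $\mathbf u=0$ or $\mathbf v=0$, and are tiles by (5). The sixth has $E=1$. This is the lattice form of the square-triangle tiling [8].

For $h=4$ the triangles pair up into the faces of a square lattice. Of the 24 colourings of a face, 14 have a diagonal with $\mathbf u=0$ or $\mathbf v=0$, and so have $E=0$. The other ten have $E=1$ or $2$.

Now move each vertex to $P_1\mathbf U+e^{i\pi/4}P_1\mathbf V$. A side with $\mathbf u=0$ or $\mathbf v=0$ becomes a short edge, and every other side becomes the diagonal of a $1\times\sqrt2$ rectangle. Each of the 14 faces splits along its special diagonal into two pieces, each a right triangle or half a rectangle. A square of two triangles comes from only one colouring. This is the fourteen-vertex form [7] of the octagonal tiling.

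### 2.3 Transfer matrix

The chords

$$
\mathbf d_a=[i_a,k_a],\qquad i_a=-\lfloor a/2\rfloor,\quad k_a=\lceil a/2\rceil,\qquad a=1,\dots,h-1,
$$

form a basis of $\mathcal L$. Order the colours as $0,1,-1,2,-2,\dots$, and let $I_a$ be the set of the first $a$. The edge $\mathbf d_a$ with colours $I_a$ has $\mathbf v=0$ for even $a$ and $\mathbf u=0$ for odd $a$. These states form the vacuum.

Put $\eta_a=(-1)^a$. Replacing the $a$-th colour by the next one changes $\mathbf u$ by $-\eta_a\mathbf d_a$. We call this a wall of type $a$. A path with displacement $\mathbf p=\sum N_a\mathbf d_a$ that crosses $n_a$ walls of type $a$ has

$$
\mathbf U=\sum_{a\ \rm even}(N_a-n_a)\,\mathbf d_a+\sum_{a\ \rm odd}n_a\,\mathbf d_a .\tag{7}
$$

By (4), $\langle\mathbf d_b,\mathbf d_a\rangle=-1$ if $b=a$, or if $a$ is even and $b=a\pm1$. All other pairings vanish. Write $T_a,n'_a$ for the numbers $N_a,n_a$ belonging to $\mathbf p'$. Then (6) becomes

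$$
\sum E=\sum_a\eta_a(M_an'_a-T_an_a),\qquad M=N+Cn,\tag{8}
$$

where $C$ is the adjacency matrix of the diagram $A_{h-1}$.

We take a cylinder built of parallelograms. All rows have the same side $\mathbf p'=[j,l]$. The chords $\mathbf d_a$ that it crosses form a range $a_0\le a\le a_1$, in which we allow the trivial chords $a=0,h$. The cylinder has $N_a>0$ columns of each nontrivial type in this range, and no others. The alternating sum of consecutive chords telescopes, and gives

$$
T_a=-\eta_a\quad(a_0<a<a_1),\qquad T_a=0\quad\text{otherwise}.
$$

The row transfer matrix conserves every $n_a$. We give each row the weight $\exp(\sum_a\eta_a\phi_an'_a)$, where $n'$ is read off at a seam.

## 3 Phason strain

A homogeneous phase is described by the average linear dependence of $\mathbf U$ on $\mathbf p$. The vanishing of (6) constrains this dependence, and generalizes the irrotational property of the two known tilings.

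Put $\nu_r=\frac12-\frac rh$ and $\alpha=\pi-\beta$. We shall solve the model for the strains

$$
P_r\mathbf U=\frac{\sin\nu_r\beta}{\sin\pi\nu_r}\,e^{i\nu_r\alpha}P_r\mathbf p,\qquad
P_r\mathbf V=\frac{\sin\nu_r\alpha}{\sin\pi\nu_r}\,e^{-i\nu_r\beta}P_r\mathbf p,\tag{9}
$$

with $1\le r\le h/2$ and a limit understood at $r=h/2$. These maps commute with rotations.

On a symmetric background only $r=1$ is present. As $\beta$ runs from $0$ to $\pi$, the phase passes from $\mathbf U=0$ to $\mathbf V=0$. The two parts have equal length at $\beta=\pi/2$, which is the state of zero phason strain.

For $h=3,4$ the undeformed tiling has its vertices at $P_1\mathbf U+e^{i\pi\nu}P_1\mathbf V$. With $\beta=\pi/2+\gamma$, equation (9) shows that its area is that of the background multiplied by

$$
\frac{\cos^2\nu\gamma}{\cos^2(\pi\nu/2)}.\tag{10}
$$

## 4 Bethe Ansatz

First count all colourings, with a weight $\prod_a z_a^{n'_a}$ per row. Appendix B identifies this model with the rational $gl_h$ vertex model and gives the following solution.

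Let $w_a=0$ for even $a$ and $w_a=\frac12$ for odd $a$. Let $Q_a$ be monic of degree $n_a$, with $Q_0=Q_h=1$. The roots $t$ of $Q_a$ satisfy

$$
z_a\left(\frac{t-w_a+\frac12}{t-w_a-\frac12}\right)^{N_a}=-\frac{Q_a(t+1)}{Q_a(t-1)}\prod_{b=a\pm1}\frac{Q_b(t-\frac12)}{Q_b(t+\frac12)},\tag{11}
$$

and the eigenvalue is the single product

$$
\prod_a\left[\frac{Q_a(w_a+\frac12)}{Q_a(w_a-\frac12)}\right]^{T_a}.\tag{12}
$$

We drop signs that depend only on the sector, since they shift the quantum numbers by at most $\frac12$.

To select the tilings, give each colouring the weight $\epsilon^{\sum E}$ and let $\epsilon\to0$. The limit exists because $E\ge0$. By (8), this weight amounts to choosing

$$
z_a=(\epsilon^{M_a}e^{\phi_a})^{\eta_a}
$$

and multiplying (12) by $\epsilon^{-\sum\eta_aT_an_a}$.

Write the roots as $t=\frac12-\epsilon x$ for even $a$ and as $t=\epsilon x$ for odd $a$. The factor $Q_a(t+1)/Q_a(t-1)$ tends to a sign. Each column of type $a$ contributes a power of $\epsilon x$, and each root $y$ on a neighbouring level contributes the same power of $\epsilon(x+y)$. There are $M_a$ such factors, so $\epsilon$ cancels. We are left with

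$$
x_{a,i}^{N_a}\prod_{b=a\pm1}\prod_{k=1}^{n_b}(x_{a,i}+x_{b,k})=\pm e^{\phi_a},\qquad
\Lambda=\prod_a\prod_{i=1}^{n_a}x_{a,i}^{\,\eta_aT_a}.\tag{13}
$$

These are the Bethe equations and the eigenvalue of the tiling. For $h=4$, inverting the roots gives equations of the form found in [4,7].

## 5 Thermodynamic limit

We make the same assumption as [2–4].

**(H)** *The largest eigenvalue is given by the solution of (13) in which the roots of each level fill, without holes, one arc $\Gamma_a$ crossing the positive real axis.*

Let $F_a(z)$ be the logarithm of the left side of (13), and put $g_a=zF_a'$. On $\Gamma_a$ we have $\operatorname{Re}F_a=\phi_a$, and the root density is $dF_a/2\pi i$. Hence

$$
g_a(z)=N_a+\sum_bC_{ab}\int_{\Gamma_b}\frac{z}{z+y}\,g_b(y)\frac{dy}{2\pi iy},\qquad g(0)=N,\quad g(\infty)=M.\tag{14}
$$

We look for solutions in which the even arcs end at $e^{\pm i\alpha}$ and the odd arcs at $e^{\pm i\beta}$, with $\alpha+\beta=\pi$. Then $\Gamma_a$ and $-\Gamma_{a\pm1}$ join up. The contours can be deformed onto the unit circle, after which all levels of equal parity share one contour.

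This allows us to diagonalize $C$. Expand every vector in the modes $\sin(\pi ra/h)$, $1\le r\le h/2$, with separate amplitudes, labelled e and o, on even and odd $a$. In mode $r$ the matrix $C$ exchanges the two amplitudes and multiplies them by

$$
\lambda=2\cos(\pi r/h)=2\sin\pi\nu_r .
$$

While working in one mode we write $\nu$ for $\nu_r$.

Equation (14) now says that $g_{\rm e}$ is analytic except on the reflected odd contour. There its outer value exceeds its inner value by $\lambda g_{\rm o}(-z)$. The same holds with e and o exchanged. Introduce $\zeta$ by

$$
z=\frac{\sin\frac12(\beta+\zeta)}{\sin\frac12(\beta-\zeta)},\qquad|\operatorname{Re}\zeta|<\pi,\tag{15}
$$

and define $\zeta'$ in the same way with $\alpha$ in place of $\beta$. The outer and inner sides of the cut of $g_{\rm e}$ are $\zeta=\pm\pi+iy$. At such a point $\zeta'(-z)=-iy$. The jump conditions are therefore solved by

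$$
g_{\rm e}=A\cos\nu\zeta+B\sin\nu\zeta,\qquad g_{\rm o}=B\cos\nu\zeta'+A\sin\nu\zeta' ,\tag{16}
$$

with real $A$ and $B$. Indeed, the jump of $g_{\rm e}$ is $2\sin\pi\nu\,(B\cos i\nu y-A\sin i\nu y)$, as required. Appendix C shows that there are no other square-integrable solutions.

The points $z=0,\infty$ are $\zeta=\mp\beta$. Write $c_\beta=\cos\nu\beta$ and $s_\beta=\sin\nu\beta$, and likewise for $\alpha$. Then

$$
\begin{aligned}
N_{\rm e}&=Ac_\beta-Bs_\beta,&M_{\rm e}&=Ac_\beta+Bs_\beta,&n_{\rm e}&=2As_\alpha/\lambda,\\
N_{\rm o}&=Bc_\alpha-As_\alpha,&M_{\rm o}&=Bc_\alpha+As_\alpha,&n_{\rm o}&=2Bs_\beta/\lambda .
\end{aligned}\tag{17}
$$

In the mode $r=h/2$ one has $\lambda=0$, and $g$ is constant.

To identify the strain, use $P_r\mathbf d_a=2i\sin(\pi ra/h)\,e^{2\pi irw_a/h}$. For $r<h/2$, equations (7) and (17) give

$$
\begin{aligned}
P_r\mathbf p&=\tfrac{ih}2\left(N_{\rm e}+ie^{-i\pi\nu}N_{\rm o}\right)=\tfrac{ih}2\cos\pi\nu\;e^{-i\nu\alpha}(A+iB),\\
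P_r\mathbf U&=\tfrac{ih}2\cos\pi\nu\;\frac{s_\beta}{\sin\pi\nu}(A+iB).
\end{aligned}\tag{18}
$$

This is precisely (9). Although the calculation singles out one axis of the polygon, the resulting phase is rotationally symmetric.

Appendix C gives two further checks on (H). At $\beta=\pi/2$ the solution (16) does define disjoint smooth arcs with positive root density. For $N_a\propto\sin(\pi a/h)$ it is also reached from the dilute limit without any singularity on the way. In that limit (13) describes free fermions, whose dominant state is the sea without holes. For $\beta\ne\pi/2$ we include the existence of the arcs in (H).

## 6 Entropy

### 6.1 Periodic backgrounds

Let $\ell_a=\sum_i\log|x_{a,i}|$. The entropy per row is the Legendre transform

$$
S=\log\Lambda-\sum_a\eta_a\phi_an'_a=\sum_a\eta_a(T_a\ell_a-n'_a\phi_a),\qquad \eta_an'_a=\frac{\partial\log\Lambda}{\partial\phi_a}.\tag{19}
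$$

Appendix D shows that $n'$ is related to $T$ as $n$ is to $N$, so that (9) also holds along the cylinder. It then shows that mode $r<h/2$ contributes

$$
\frac{h}{2\lambda}\,\sigma(\nu_r,\beta)\,(N_{\rm e}T_{\rm o}-N_{\rm o}T_{\rm e})\tag{20}
$$

to $S$, with $\sigma$ as in (1).

Let $\mathcal A_r$ be the signed area spanned by $P_r\mathbf p$ and $P_r\mathbf p'$. By (18),

$$
\mathcal A_r=\tfrac{h^2}4\cos\pi\nu_r\,(N_{\rm e}T_{\rm o}-N_{\rm o}T_{\rm e}).
$$

Therefore

$$
S(\mathbf p,\mathbf p')=\sum_{1\le r<h/2}\sigma(\nu_r,\beta)\,\frac{\mathcal A_r}{\frac h2\sin(2\pi r/h)} .\tag{21}
$$

The denominator for $r=1$ is the area of the $h$-gon.

Formula (21) is linear in $\mathbf p$. Letting one type of column dominate, we obtain the entropy per cell of a lattice of identical parallelograms. Every crossing pair of chords can be rotated into this position, and both (9) and (21) are invariant under rotation. So (21) holds for every such lattice.

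The formula is also unchanged when rows and columns are interchanged by a quarter turn of the lattice. This is a further check on (H), since the two transfer matrices are different.

### 6.2 Symmetric backgrounds

The parallelogram weights obey the Yang–Baxter equation. The number of colourings of a patch with fixed boundary colours is therefore unchanged when its rhombi are rearranged. The same holds for the number of tilings, because $\sum E$ is fixed by the boundary.

As in [14], we gather the grid lines into wide bundles. The background then consists of large homogeneous parallelograms. Their strains fit together, since they are restrictions of the single linear map (9). So do their conjugate fields (appendix D). The entropies thus add, and each rhombus contributes (21).

The sum of $\mathcal A_r$ over a patch is the signed area enclosed by the $P_r$-image of its boundary. On a symmetric background this is negligible unless $r=1$. **The entropy per area of one $h$-gon is therefore (1).**

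The integral (24) below shows that $\sigma$ increases with $\sin^2\beta$. At the maximum $\beta=\pi/2$ only odd $k$ contribute to (1), and partial fractions give (2). The stiffness along the line is

$$
-\partial_\beta^2\sigma\big|_{\pi/2}=4\nu^2\sum_{k\ge1}\frac{(-1)^{k-1}k}{k^2-\nu^2}>0.
$$

By Gauss's digamma theorem $\sigma_h$ is elementary for every $h$. Some values follow, with $\tau$ the golden mean.

| $h$ | $\sigma_h$ | decimal value |
|---|---|---|
| 3 | $\frac12\log108-\sqrt3\log(2+\sqrt3)$ | 0.0600 |
| 4 | $\log4-\sqrt2\log(1+\sqrt2)$ | 0.1398 |
| 5 | $\psi(\frac12)-\frac12\psi(\frac7{20})-\frac12\psi(\frac{13}{20})$ | 0.2072 |
| 6 | $\frac12\log\frac{27}{16}$ | 0.2616 |
| 10 | $\frac54\log5-\frac32\sqrt5\log\tau$ | 0.3978 |
| $\infty$ | $\log2$ | 0.6931 |

### 6.3 The known cases

For $h=3$ there are two triangles per vertex, and $2\sigma_3$ is Kalugin's entropy per vertex.

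For $h=4$ we compare the whole curve. Differentiating (1) gives

$$
\partial_\beta^2\sigma+4\nu^2\sigma=4\nu^2\Big[-\log(2\sin\beta)+\sum_{k\ge1}\frac{\nu^2}{k(k^2-\nu^2)}\Big].
$$

At $\nu=\frac14$ the last sum is $3\log2-2$. The even solution in $\gamma=\beta-\pi/2$ that takes the value $\sigma_4$ at $\gamma=0$ is

$$
\sigma\!\left(\tfrac14,\tfrac\pi2+\gamma\right)=\log\frac4{\cos\gamma}+\sum_\pm\cos\!\Big(\frac\pi4\pm\frac\gamma2\Big)\log\tan\!\Big(\frac\pi8\pm\frac\gamma4\Big).
$$

Dividing by (10) multiplies this by $(2+\sqrt2)/(4\cos^2\frac\gamma4)$. The product is exactly the entropy per area found in [4] for the four-fold symmetric phase.

## 7 Conclusion

The octagonal and square-triangle tilings are the first two members of an infinite sequence of solvable tilings, and formula (1) gives the entropy of all of them. The exponent $\frac14$ that governs the octagonal solution is the value at $h=4$ of $\frac12-\frac1h$, where $h$ is the Coxeter number of $A_{h-1}$.

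A proof of (H) remains open. We have treated only symmetric strains, so for $h\ge5$ we obtain one elastic constant and establish the maximum only along this line. For these $h$ the tiles are decorated triangles, and the decagonal tiling of [6] is not a member of the sequence. Its entropy per vertex nevertheless equals $2\sigma(\frac15,\frac\pi2)$, which suggests a still larger family.

## Appendix A. Positivity of $E$

A triangle and its negative have the same $E$. So take consecutive sides $[i,j]$ and $[j,k]$, with disjoint colour sets $I$ and $J$ of sizes $a$ and $b$.

Renumber the colours $1,\dots,h$, starting from $j+1$. Then $\{i+1,\dots,j\}$ consists of the last $a$ colours, and $\{j,\dots,k-1\}$ becomes $\{0,\dots,b-1\}$, with $0\equiv h$. Put

$$
W(s)=\sum_{t>s}(\mathbf v_1)_t,\qquad W(0)=W(h)=0 .
$$

By (3)–(5),

$$
E=\sum_{s\in J}W(s)-\sum_{s=0}^{b-1}W(s).
$$

For $s\le h-a$, the function $W$ rises by one at each $s\in I$ and is otherwise constant. Let $m$ be the value it reaches. For $s>h-a$ it falls by one at each $s\notin I$ and is otherwise constant.

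The colours outside $I$ with $s\le h-a$ thus have $W(s)=W(s-1)$. Those with $s>h-a$ have the values $m-1,\dots,0$. These are also the values of $W(s-1)$ at the colours $s\le h-a$ that lie in $I$.

Hence the values of $W$ on the complement of $I$, with multiplicity, are

$$
W(0)\le W(1)\le\dots\le W(h-a-1).
$$

The set $J$ selects $b$ of them, so their sum is at least that of the first $b$. This proves $E\ge0$.

## Appendix B. Bethe Ansatz

**The weights.** Regard the colours as fermions, so that an edge with $a$ colours carries $\Lambda^a\mathbb C^h$. Order the fermions first by colour and then by edge. The operators $X^\pm$ that move one colour between neighbouring edges then have entries 0 and 1. They generate an $sl_2$ commuting with $gl_h$, as in [15]. Only passage through the seam produces a sign, which is fixed by the sector.

Consider the parallelogram with sides $[i,k]$ and $[j,l]$. Its triangles take the sets on the bottom and right sides to those on the left and top. They first move $\mu=j-i$ colours to the right, and then $\mu'=l-k$ colours to the left. The weight matrix is thus $(X^+)^{\mu'}(X^-)^\mu/\mu!\,\mu'!$.

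On spin $s$ this operator takes the normalized vector of weight $(\mu-\mu')/2$ to that of opposite weight, with the factor

$$
\frac{(s+w)!}{\mu!\,\mu'!\,(s-w)!},\qquad w=\frac{j+l}2-\frac{i+k}2 .
$$

Successive factors have the ratio $(s+w)/(s-w)$. This is the spectral decomposition of the rational $R$-matrix on a product of two exterior powers, fused from $R(w)=w-P$, with $P$ the permutation [16]. Each chord $[i,k]$ therefore carries the spectral parameter $(i+k)/2$, which is $w_a$ for $\mathbf d_a$.

**The eigenvalue.** We use the nested Bethe Ansatz for the fused transfer matrices [17], with the colours ordered as in section 2.3. It states that a solution of (11) with distinct roots and nonzero Bethe vector has the eigenvalue

$$
\sum_{|J|=l-j}\kappa_J\,\delta_J\prod_a\left[\frac{Q_a(v_a+\frac12)}{Q_a(v_a-\frac12)}\right]^{2m_a-m_{a-1}-m_{a+1}}.\tag{22}
$$

Here $m_a=|J\cap I_a|$ and $v_a=j+m_a-\frac a2$. The factor $\kappa_J$ is the seam weight of the set $J$. The factor $\delta_J$ is the weight with which $J$ passes all the vacuum columns unchanged.

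For $J$ to pass a column in state $I_a$ unchanged, the first move must carry exactly the colours $I_a\setminus J$. The second move is then forced. The weight is therefore 1 if $m_a=k_a-j$, and 0 otherwise.

This condition holds for $a_0\le a\le a_1$, and it determines $J$. At $a_0$ it says that $J$ contains none or all of $I_{a_0}$. At $a_1$ it says that $J$ contains none or all of the remaining colours. In between, $J$ contains the colours in odd positions.

For this $J$ the exponent in (22) is $-\eta_a$ when $a_0<a<a_1$ and zero otherwise, so it equals $T_a$. Wherever it is nonzero, $v_a=k_a-\frac a2=w_a$. Finally, $\mathbf 1_J=\sum T_a\mathbf 1_{I_a}$ up to a constant vector, so $J$ has $n'=0$ and $\kappa_J=1$. Thus (22) reduces to (12).

## Appendix C. The root curves

**Uniqueness.** On the unit circle, (14) reads

$$
g=\tfrac12(N+M)+\mathcal Kg,\qquad \mathcal K_{ab}(\chi,\varphi)=\frac{i}{4\pi}C_{ab}\tan\frac{\chi-\varphi}2 .
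$$

The operator $\mathcal K$ is a compression of $C/2$ times a rotated Hilbert transform. It is Hermitian, with norm at most $\cos(\pi/h)<1$. A square-integrable solution is therefore determined by $N+M$. The functions (16) are square integrable because $\nu_r<\frac12$, and by (17) they realize every value of $N+M$.

**The arcs at $\beta=\pi/2$.** Suppose that columns of both parities are present, and put $\hat\nu=\pi^{-1}\arcsin(C/2)$. The imaginary $z$-axis is $\zeta=\mp\frac\pi2+iy$. On its two parts, (16) and (17) give

$$
\operatorname{Re}g=\cosh(\hat\nu y)N,\qquad \operatorname{Re}g=\cosh(\hat\nu y)M,\qquad M=\sqrt{\frac{2+C}{2-C}}\;N.
$$

These matrix functions are power series in $C$ with nonnegative coefficients, and all even powers occur. Hence $\operatorname{Re}g_a>0$ on the axis, except possibly at $z=0$. Since $g$ grows more slowly than $e^{|y|/2}$, the Phragmén–Lindelöf principle extends the inequality to the right half plane.

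So $\operatorname{Re}F_a$ increases strictly along every ray in that half plane, from below $\operatorname{Re}F_a(i)$ to infinity. Its level set through $\pm i$ is a smooth arc, on which $dF_a/2\pi i>0$. The arcs $\Gamma_a$ and $-\Gamma_b$ lie in opposite half planes.

**Connection with the dilute limit.** Let $N_a\propto\sin(\pi a/h)$, and let all arcs end at $e^{\pm i\theta}$ with $0<\theta<\pi/2$. Then (14) is a scalar equation with $\lambda=2\cos(\pi/h)$. Normalize $N+M=2$. We have

$$
2\pi n=\max_{f\in L^2(-\theta,\theta)}\big[\,2\operatorname{Re}(1,f)-(f,(1-\mathcal K)f)\,\big].
$$

Thus $n$ increases with $\theta$. It follows that $N=1-\lambda n/2$ stays above its positive value at $\theta=\pi/2$.

The function $g(z)g(-1/z)+g(-z)g(1/z)$ has no jump on either cut, and its endpoint singularities are removable. It is therefore the constant $2NM$. On the imaginary axis this gives

$$
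\operatorname{Re}\big[g(i\omega)\,g(i/\omega)\big]=NM>0.\tag{23}
$$

For small $\theta$ we have $\operatorname{Re}g>0$ on the closed right half plane. While this holds, the root arc exists in that half plane with positive density, as above. Equation (14) then gives $\operatorname{Im}g(i\omega)>0$ for $\omega>0$.

The arguments of both factors in (23) thus lie in $[0,\pi/2]$, and (23) forces their sum to stay below $\pi/2$. So $\operatorname{Re}g$ cannot reach zero as $\theta$ increases. The solution without holes is regular for all $\theta<\pi/2$, and by the bound on $\mathcal K$ it tends to (16).

## Appendix D. Calculation of $\Lambda$ and the entropy

**The flux $n'$.** Vary $\phi$ in (13) at fixed $n$, and put $G_a(x)=g_a(x)\,\delta\log x$ on $\Gamma_a$. Then

$$
G_a(z)=\delta\phi_a-\sum_bC_{ab}\int_{\Gamma_b}\frac{y}{z+y}\,G_b(y)\frac{dy}{2\pi iy}.
$$

This is (14) with $\tilde M=\delta\phi$ and $\tilde n=\delta\ell$ in place of $M$ and $n$.

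Let $(T,\hat n)$ be the solution (17) with $T$ in place of $N$, and call its amplitudes $A',B'$. Substitution of (17) verifies the identity

$$
\sum_a\eta_aT_a\tilde n_a=\sum_a\eta_a\hat n_a\tilde M_a .
$$

The left side is $\delta\log\Lambda$. Comparison with (19) gives $n'=\hat n$.

**The integrals.** Along $\zeta=\mp\beta+iy$, equation (15) gives $d\log z=(\pm\xi+i\rho)\,dy$, where

$$
\xi=\frac12\coth\frac y2-\frac{\sinh y}{2(\cosh y-\cos2\beta)},\qquad \rho=\frac{\sin2\beta}{2(\cosh y-\cos2\beta)} .
$$

Define

$$
\sigma=\int_0^\infty(\cosh\nu y-1)\,\xi\,dy,\qquad L=\int_0^\infty\sinh\nu y\;\rho\,dy.\tag{24}
$$

Since $\xi=2\sum_{k\ge1}\sin^2(k\beta)\,e^{-ky}$, the first integral is the series (1). Exchanging $\beta$ and $\alpha$ preserves $\sigma$ and reverses the sign of $L$.

At $z=0$, $\operatorname{Re}(F_{\rm e}-N_{\rm e}\log z)$ tends to $\lambda\ell_{\rm o}$. At infinity, $\operatorname{Re}(F_{\rm e}-M_{\rm e}\log z)$ tends to zero. At the endpoint $e^{i\alpha}$ both equal $\phi_{\rm e}$. Integrating (16) along the two lines therefore gives

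$$
\phi_{\rm e}=\lambda\ell_{\rm o}+N_{\rm e}\sigma-(Bc_\beta+As_\beta)L=-M_{\rm e}\sigma-(Bc_\beta-As_\beta)L .
$$

Together with the same relations for the odd levels, this yields

$$
\phi=-\sigma M-LM^\perp,\qquad
\lambda\ell_{\rm e}=-2B(c_\alpha\sigma+s_\alpha L),\qquad
\lambda\ell_{\rm o}=-2A(c_\beta\sigma-s_\beta L).\tag{25}
$$

Here $M^\perp$ is $M$ with $(A,B)$ replaced by $(B,-A)$. By (18) this replacement is a quarter turn of $P_r\mathbf p$. Moreover $\sum\eta_aM_a\,\delta n'_a$ is the variation of the invariant (6). The fields thus depend linearly and covariantly on $\mathbf p$, as used in section 6.2.

Insert (25) into (19), with $T$ and $n'$ given by (17) in terms of $A',B'$. The sum over levels of either parity supplies a factor $h/4$, and the rest is $2/\lambda$ times a combination of $\sigma$ and $L$. The coefficient of $L$ is

$$
-Bs_\alpha T_{\rm e}-As_\beta T_{\rm o}+A's_\alpha(Bc_\beta-As_\beta)+B's_\beta(Ac_\alpha-Bs_\alpha)=0 .
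$$

The coefficient of $\sigma$ is

$$
-Bc_\alpha T_{\rm e}+Ac_\beta T_{\rm o}+A's_\alpha M_{\rm e}-B's_\beta M_{\rm o}=(AB'-A'B)\cos\pi\nu=N_{\rm e}T_{\rm o}-N_{\rm o}T_{\rm e}.
$$

This gives (20). The mode $r=h/2$ has $\phi=\ell=0$ and does not contribute.
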